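# Optimal Phase Synchronization on Arbitrary Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study phase synchronization, or $\mathcal{SO}(2)$ synchronization, under Gaussian noise on an arbitrary weighted graph with Laplacian $L$. Let $\beta_*$ be the inverse temperature at which the ferromagnetic XY model on the graph orders. When $\sigma^2\beta_*\to0$, the minimax risk is $(1+o(1))\frac{\sigma^2\operatorname{Tr}(L^+)}{2n}$, and a single estimator attains the Cramér–Rao bound for every relative phase. The error term is uniform over all graphs. For wrapped Gaussian noise, we show that recovery better than chance at one noise level implies exact efficiency at much smaller noise levels. The proofs rest on an estimator whose error is exactly a ferromagnetic configuration, and on a correlation inequality that gives sharp bounds for the ferromagnet on every graph.

## 1 Introduction

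Consider a connected graph $G=([n],E)$, $n\ge2$, with weights $A_e>0$, and the observations
$$Y_e=z_i\bar z_j+\sigma A_e^{-1/2}W_e,\qquad e=(i,j)\in E. \tag{1}$$
Each $z_i$ lies on the unit circle $\mathbb T$, and the $W_e$ are independent circular complex Gaussians with $\mathbb E|W_e|^2=1$. We estimate $z$ under the loss
$$\ell(\hat z,z)=\min_{a\in\mathbb T}\frac1n\sum_{i=1}^n|\hat z_i-az_i|^2 .$$
By sufficiency, this is the rotation group model of Gao and Zhang [9] with $d=2$. Their Frobenius loss equals $2\ell$.

On an Erdős–Rényi graph the minimax risk is $(1+o(1))\frac{\sigma^2}{2np}$ [8, 9]. Networks of sensors or cameras, however, are typically local and have no spectral gap. For a general graph, Boumal, Singer, Absil and Blondel [3] derived a Cramér–Rao bound in terms of the effective resistances
$$R_{xy}=(e_x-e_y)^{\rm T}L^+(e_x-e_y),\qquad R=\max_{x,y}R_{xy},$$
and gave evidence that it might be achievable.

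We show that it is achieved below a threshold attached to the graph. The XY model at inverse temperature $\beta$ is the probability measure
$$\mu_\beta({\rm d}\theta)\propto\exp\Big(\beta\sum_{e=(i,j)}A_e\cos(\theta_i-\theta_j)\Big){\rm d}\theta .$$
It involves no data. Define
$$Q_{xy}(\beta)=\mathbb E_{\mu_\beta}\cos(\theta_x-\theta_y),\qquad q(\beta)=\min_{x,y}Q_{xy}(\beta),\qquad \beta_*=\min\{\beta:q(\beta)\ge1/2\}.$$

**Theorem 1.1.** *There are universal constants $c,C>0$ such that, on every connected weighted graph with $\varepsilon=\sigma^2\beta_*\le c$,*
$$(1-C\varepsilon)\frac{\sigma^2\operatorname{Tr}(L^+)}{2n}\le\inf_{\hat z}\sup_{z\in\mathbb T^n}\mathbb E_z\ell(\hat z,z)\le(1+C\varepsilon^{1/4})\frac{\sigma^2\operatorname{Tr}(L^+)}{2n}.$$
*For every pair $x,y$, the minimax squared error for $z_x\bar z_y$ is $\sigma^2R_{xy}/2$ within the same factors. The estimator of Section 2.1 attains all of these upper bounds.*

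There is no assumption on degrees, spectral gap, symmetry or size. Theorem 2.2 makes the noise condition explicit.

- On Erdős–Rényi graphs with $np/\log n\to\infty$, it is $np/\sigma^2\to\infty$, as in [9].
- On grids of fixed dimension $D$, it is $\sigma^2n\to0$ for $D=1$, $\sigma^2\log n\to0$ for $D=2$, and $\sigma\to0$ for $D\ge3$. These conditions are necessary for consistency.
- On every graph, $R/16\le\beta_*\le CR\log n$.

For wrapped Gaussian noise, the hypothesis can be stated without the ferromagnet. If every relative phase can be estimated with correlation bounded away from zero at noise level $\sigma_0\le1$, then the Cramér–Rao bound is attained when $\sigma/\sigma_0\to0$ (Theorem 2.3). For $\mathbb Z_2$ synchronization, the same construction shows that the information-percolation bound is tight on every graph up to a factor four in $\sigma^2$ (Theorem 2.4).

The results have three limits. Our construction uses commutativity, so it does not cover $\mathcal{SO}(d)$ with $d\ge3$. The estimator samples from Gibbs measures, and we do not claim that it runs in polynomial time. Finally, we do not prove $\beta_*\asymp R$ for all graphs. In model (1), our sufficient condition may therefore differ from the necessary condition $\sigma^2R\to0$ for pairwise consistency, by at most a factor $\log n$.

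**Related Literature.** Exact minimax constants on Erdős–Rényi graphs are due to Gao and Zhang [8, 9], and Zhang [18] showed that spectral methods attain them. Abbe, Massoulié, Montanari, Sly and Srivastava [2] proved weak recovery on $\mathbb Z^D$ for $D\ge3$, without an exact constant. Abbe and Boix-Adserà [1] and Polyanskiy and Wu [16] bounded recovery from above by percolation.

Garban and Spencer [10], following an observation of Fröhlich, combined [2] with an inequality of Messager, Miracle-Solé and Pfister [15] to deduce ferromagnetic order from recovery; see also [4]. Our Lemma 2.1 goes in the opposite direction. Sharp bounds for the ferromagnet classically come from reflection positivity [7]. On general graphs, Disertori and Mihailescu [5] obtained a resistance bound with an additive term proportional to $|E|e^{-c\beta}$. Our bound uses Ginibre's duplicated variables [12]. Quadratic refinements of Ginibre's inequality of a related kind were found by Dunlop and Newman [6] and, for lattice Gaussians, by Regev and Stephens-Davidowitz [17].

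**Paper Organization.** Section 2 gives the estimator and the upper bounds. Section 3 gives the lower bound. The remaining proofs are in Section 4.

**Notation.** Each edge has a fixed orientation. For a vertex function $\theta$, we write $\theta_{xy}=\theta_x-\theta_y$, and $\theta_e=\theta_{ij}$ when $e=(i,j)$. Angles are taken modulo $2\pi$, and we identify $\theta$ with $u=e^{{\rm i}\theta}$. The functions $I_k$ are the modified Bessel functions. Constants $c,C$ may change between lines and are universal unless stated otherwise. Estimators may be randomized.

## 2 Optimality of a One-Step Estimator

### 2.1 The Estimator

Set $\lambda=\varepsilon^{1/3}$ and $\beta=\lambda/(2\sigma^2)$. Let $W',W''$ be independent copies of $W$, generated by the statistician. Define
$$Y^{(1)}_e=Y_e+\sigma\sqrt{\tfrac{1-\lambda}{\lambda A_e}}\,W'_e,\qquad Y^{(2)}_e=Y_e-\sigma\sqrt{\tfrac{\lambda}{(1-\lambda)A_e}}\,W'_e .$$
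These are independent samples from (1), with $\sigma^2$ replaced by $\sigma^2/\lambda$ and $\sigma^2/(1-\lambda)$ respectively.

1. Draw $u\sim\mu_\beta$ independently of the data. With $b_e=(1+u_i\bar u_j)/2$, form
$$\tilde Y_e=b_eY_e^{(1)}+\sqrt{\tfrac{1-|b_e|^2}{2\beta A_e}}\,W''_e .$$
2. Draw $z^{(0)}$ from the density on $\mathbb T^n$ proportional to
$$\Psi(\tilde Y,v)=\exp\Big(2\beta\sum_eA_e\operatorname{Re}\big(\overline{\tilde Y_e}\,v_i\bar v_j\big)\Big).$$
3. Let $r_e=\operatorname{Im}\big(Y_e^{(2)}\,\overline{z_i^{(0)}}z_j^{(0)}\big)$. Let $\xi\in\mathbb R^n$ minimize $\sum_eA_e(\xi_e-r_e)^2$ subject to $\sum_i\xi_i=0$. Output $\hat z_i=z_i^{(0)}e^{{\rm i}\xi_i}$.

Step 3 is the classical one-step correction. On a general graph, consistency of $z^{(0)}$ does not justify it, because small linearization errors are summed over very many edges. Steps 1 and 2 are designed so that the full law of the initial error is known.

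### 2.2 An Exact Error Law

**Lemma 2.1.** *For every $z\in\mathbb T^n$, the vector $(z^{(0)}_i\bar z_i)_{i\in[n]}$ has distribution $\mu_\beta$.*

*Proof.* The procedure is equivariant, so the law in question does not depend on $z$. We may thus take $z$ uniform. Put $z'_i=z_iu_i$, $X_e=z_i\bar z_j$ and $X'_e=z'_i\bar z'_j$. Given $(z,z')$, the $\tilde Y_e$ are independent complex Gaussians with mean $(X_e+X'_e)/2$ and variance $(2\beta A_e)^{-1}$. The joint density of $(z,z',\tilde Y)$ is therefore proportional to
$$\exp\Big(\beta\sum_eA_e\operatorname{Re}(\bar X_eX'_e)-2\beta\sum_eA_e\Big|\tilde Y_e-\frac{X_e+X'_e}2\Big|^2\Big).$$
Since $|X_e+X'_e|^2=2+2\operatorname{Re}(\bar X_eX'_e)$, the interaction between $z$ and $z'$ cancels. Up to a constant, what remains is
$$e^{-2\beta\sum_eA_e|\tilde Y_e|^2}\,\Psi(\tilde Y,z)\,\Psi(\tilde Y,z').$$
Given $\tilde Y$, the vectors $z$ and $z'$ are thus independent draws from the density in Step 2. Hence $(z,z^{(0)})$ has the same law as $(z,z')$, and $z'_i\bar z_i=u_i$. ∎

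### 2.3 Analysis of the Ferromagnet

We now need a sharp bound on $1-Q_{xy}$. It comes from the following inequality.

**Lemma 2.2.** *In an XY model with arbitrary nonnegative couplings, any vertices $x,y,v,w$ satisfy*
$$\operatorname{Cov}(\cos\theta_{xy},\cos\theta_{vw})\ge\tfrac12\big(Q_{xv}Q_{yw}-Q_{xw}Q_{yv}\big)^2 .$$

In particular, correlations increase with each coupling. For $\beta>0$ they are positive, by comparison with a spanning tree.

The right side is a squared gradient. Fix $x\ne y$ and let $g_v=Q_{xv}/Q_{yv}$. Then
$$\frac{{\rm d}Q_{xy}}{{\rm d}\beta}=\sum_eA_e\operatorname{Cov}(\cos\theta_{xy},\cos\theta_e)\ge\frac{q^4}2\sum_{e=(v,w)}A_e(g_v-g_w)^2\ge\frac{q^4(g_x-g_y)^2}{2R_{xy}},$$
where the last step is Dirichlet's principle. We have $g_x-g_y=Q_{xy}^{-1}-Q_{xy}\ge2(1-Q_{xy})$. Integrating gives
$$\frac1{1-Q_{xy}(\beta)}\ge\frac2{R_{xy}}\int_0^\beta q(s)^4\,{\rm d}s. \tag{2}$$
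The derivation shows that (2) also holds with $\min_vQ_{yv}$ in place of $q$. Inequality (2) turns any fixed amount of order into the exact constant.

**Lemma 2.3.** *Suppose $q(\beta_0)\ge\delta>0$. Then $R\le\delta^{-4}\beta_0$. Moreover, for some $C$ depending only on $\delta$ and all $\beta\ge C\beta_0$,*
$$1-Q_{xy}(\beta)\le\Big(1+C\frac{\beta_0}\beta\log\frac\beta{\beta_0}\Big)\frac{R_{xy}}{2\beta}.$$

Consequently, replacing $1/2$ in the definition of $\beta_*$ by another number in $(0,1)$ changes $\beta_*$ by a bounded factor.

### 2.4 Optimal Upper Bound

The constant in Lemma 2.3 is what makes Step 3 work. It forces near equality in a Cramér–Rao inequality for $\mu_\beta$. The initial error is then close to the corresponding score, and Step 3 subtracts exactly that score.

**Theorem 2.1.** *If $\varepsilon\le c$, the estimator of Section 2.1 satisfies, for all $z,x,y$,*
$$\mathbb E_z|\hat z_x\bar{\hat z}_y-z_x\bar z_y|^2\le(1+C\varepsilon^{1/4})\frac{\sigma^2R_{xy}}2,\qquad \mathbb E_z\ell(\hat z,z)\le(1+C\varepsilon^{1/4})\frac{\sigma^2\operatorname{Tr}(L^+)}{2n}.$$

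We next estimate $\beta_*$. For an unweighted graph, define
$$R^\circ=\min\ \max_{j\le n}R\big(G[v_1,\dots,v_j]\big),$$
where the minimum is over orderings $v_1,\dots,v_n$ whose initial segments induce connected subgraphs.

**Theorem 2.2.**
1. *On every graph, $R/16\le\beta_*\le CR\log n$.*
2. *On every unweighted graph, $\beta_*\le CR^\circ$.*
3. *On an Erdős–Rényi graph with $np/\log n\to\infty$, we have $\beta_*\asymp1/(np)$ with probability tending to one.*

For the grid $\{1,\dots,m\}^D$, the resistance $R$ has order $m$, $\log m$ and $1$ for $D=1$, $D=2$ and $D\ge3$, and so does $\operatorname{Tr}(L^+)/n$ (see [14, Chapter 2]). Grow the grid one face at a time, cycling through the coordinates. Each initial segment is a box whose sides differ by at most one, together with some vertices adjacent to that box. Thus $R^\circ\asymp R$ for fixed $D$, which gives the conditions listed in the introduction.

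### 2.5 Wrapped Gaussian Noise and $\mathbb Z_2$ Synchronization

Suppose the noise acts on the angle, so that
$$Y_e=z_i\bar z_j\,e^{{\rm i}\zeta_e},\qquad \zeta_e\sim\mathcal N\big(0,\sigma^2/(2A_e)\big)\ \text{independently}. \tag{3}$$

**Theorem 2.3.** *Consider (3) on any connected graph with all $A_e\ge1$. Suppose that at some noise level $\sigma_0\le1$, with $z$ uniform, every pair $x,y$ admits an estimator $T$ with $|T|\le1$ and $\mathbb E\operatorname{Re}(\bar Tz_x\bar z_y)\ge\delta>0$. Then for $\varepsilon=\sigma^2/\sigma_0^2\le c$ and all $x,y$,*
$$(1-C\varepsilon)\frac{\sigma^2R_{xy}}2\le\inf_T\sup_z\mathbb E_z|T-z_x\bar z_y|^2\le(1+C\varepsilon^{1/4})\frac{\sigma^2R_{xy}}2 .$$
*Here the infimum is over complex-valued estimators, and $c,C$ depend only on $\delta$.*

Lemma 2.1 also holds for the subgroup $\{-1,1\}$. Let $\tau_{xy}(t)$ be the probability that $x$ and $y$ are connected when the edges are kept independently with probabilities $1-e^{-tA_e}$.

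**Theorem 2.4.** *Consider (1) with $z$ uniform on $\{-1,1\}^n$. On every graph and for every $\sigma>0$,*
$$\tau_{xy}\Big(\frac1{2\sigma^2}\Big)\le\mathbb E\big[\mathbb E(z_xz_y\mid Y)^2\big]\le\tau_{xy}\Big(\frac2{\sigma^2}\Big).$$

The upper bound is a case of the theorem of [1]. Our contribution is the lower bound.

## 3 Minimax Lower Bound

We use a van Trees argument [11] with the uniform prior. The torus has no boundary, so the prior contributes no information term. We state the inequality in a form that applies to both posteriors and ferromagnets.

**Lemma 3.1.** *Suppose that, given a possibly trivial observation $Y$, the angles $\theta$ have a smooth positive density $\pi$, and that $\mathbb E[-\partial_h^2\log\pi]\le\kappa\,h^{\rm T}Lh$ for all $h\in\mathbb R^n$. Let $f=\mathbb E(e^{{\rm i}\theta_{xy}}\mid Y)$ and $M=\mathbb E|e^{{\rm i}\theta_{xy}}-f|^2=1-\mathbb E|f|^2$. Then*
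$$M\ge(1-M)^2\frac{R_{xy}}\kappa,\qquad\text{and hence}\qquad M\ge\frac{R_{xy}}{\kappa+2R_{xy}} .$$

In model (1), the posterior satisfies
$$-\partial_h^2\log\pi=2\sigma^{-2}\sum_eA_eh_e^2\operatorname{Re}(\bar Y_ez_i\bar z_j),$$
so the lemma applies with $\kappa=2/\sigma^2$. For model (3), let $\mathsf p_t$ be the wrapped Gaussian density with variance parameter $t$. The function $e^{s^2/(2t)}\mathsf p_t(s)$ is a positive sum of exponentials in $s$, so $(\log\mathsf p_t)''\ge-1/t$. The lemma again applies with $\kappa=2/\sigma^2$.

We bound the minimax risk by the Bayes risk, and use Lemma 4.1 with the identity $\sum_{x,y}R_{xy}=2n\operatorname{Tr}(L^+)$. This gives the following theorem.

**Theorem 3.1.** *In models (1) and (3), on every graph and for every $\sigma>0$,*
$$\inf_T\sup_z\mathbb E_z|T-z_x\bar z_y|^2\ge\frac{\sigma^2R_{xy}}{2(1+\sigma^2R_{xy})},\qquad \inf_{\hat z}\sup_z\mathbb E_z\ell(\hat z,z)\ge\frac1{1+\sigma^2R}\cdot\frac{\sigma^2\operatorname{Tr}(L^+)}{2n}.$$

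Since $R\le16\beta_*$, Theorems 2.1 and 3.1 together prove Theorem 1.1.

## 4 Proofs

### 4.1 Some Auxiliary Lemmas

**Lemma 4.1.** *For $\hat z,z\in\mathbb T^n$,*
$$\ell(\hat z,z)\le\frac1{n^2}\sum_{x,y}|\hat z_x\bar{\hat z}_y-z_x\bar z_y|^2\le2\ell(\hat z,z).$$

*Proof.* Let $m=|n^{-1}\sum_i\hat z_i\bar z_i|\in[0,1]$. The loss equals $2(1-m)$, and the middle term equals $2(1-m^2)$. ∎

**Lemma 4.2** (Ginibre's duplication [12]). *Consider an XY model with couplings $J_e\ge0$, and write $m(k)=\mathbb E\cos(k\cdot\theta)$ for $k\in\mathbb Z^n$. Let the angle vectors $(a,b)$ have density proportional to $\exp(2\sum_eJ_e\cos a_e\cos b_e)$. Then $\theta=a+b$ and $\theta'=a-b$ are independent samples from the model. The bilinear form $[f,h]=\mathbb Ef(a)h(b)$ is symmetric and positive semidefinite, and*
$$\mathbb E\big[\cos((k+l)\cdot a)\cos((k-l)\cdot b)\big]=m(k)m(l). \tag{4}$$

*Proof.* The map $(a,b)\mapsto(a+b,a-b)$ is a surjective homomorphism of the torus, so it preserves Haar measure. The first claim then follows from $\cos\theta_e+\cos\theta'_e=2\cos a_e\cos b_e$. Expanding the exponential writes $[f,f]$ as a sum of squares with nonnegative coefficients. Finally, the product in (4) equals
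$$\tfrac12\cos(k\cdot\theta+l\cdot\theta')+\tfrac12\cos(l\cdot\theta+k\cdot\theta'),$$
and all sines have mean zero. ∎

Applying Cauchy–Schwarz to (4) gives $m(k)^2m(l)^2\le m(k+l)m(k-l)$. For a single edge with coupling $J$, this reads
$$I_{j+1}(J)I_{j-1}(J)\ge\gamma(J)^2I_j(J)^2,\qquad \gamma(J)=I_1(J)/I_0(J). \tag{5}$$
We also recall that $I_k(J)/I_0(J)=1-k^2/(2J)+O_k(J^{-2})$ as $J\to\infty$.

### 4.2 Proofs of Lemma 2.2, Lemma 2.3 and Lemma 3.1

*Proof of Lemma 2.2.* Let
$$f(a)=\sin a_{xy}\sin a_{vw},\qquad h(b)=\cos(b_x+b_y-b_v-b_w).$$
By Lemma 4.2,
$$\operatorname{Cov}(\cos\theta_{xy},\cos\theta_{vw})=\tfrac12\mathbb E(\cos\theta_{xy}-\cos\theta'_{xy})(\cos\theta_{vw}-\cos\theta'_{vw})=2[f,f].$$
We have $2f(a)=\cos(a_{xy}-a_{vw})-\cos(a_{xy}+a_{vw})$. Apply (4) first with $(k,l)=(e_x-e_v,e_w-e_y)$ and then with $(k,l)=(e_x-e_w,e_v-e_y)$. This gives
$$2[f,h]=Q_{xv}Q_{yw}-Q_{xw}Q_{yv}.$$
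Since $[h,h]\le1$, Cauchy–Schwarz yields $[f,f]\ge[f,h]^2$. ∎

*Proof of Lemma 3.1.* Take $h=L^+(e_x-e_y)$, so that $h_{xy}=h^{\rm T}Lh=R_{xy}$. Let $s=\partial_h\log\pi$ and $F=\operatorname{Im}(e^{{\rm i}\theta_{xy}}\bar f)$. Integration by parts gives
$$\mathbb Es^2=\mathbb E[-\partial_h^2\log\pi]\le\kappa R_{xy},\qquad \mathbb E[Fs]=-\mathbb E\,\partial_hF=-R_{xy}(1-M).$$
Also $|F|\le|e^{{\rm i}\theta_{xy}}-f|$, so $\mathbb EF^2\le M$. Cauchy–Schwarz gives the first inequality. The second follows from $(1-M)^2\ge1-2M$. ∎

*Proof of Lemma 2.3.* Apply Lemma 3.1 to $\mu_{\beta_0}$, with no observation and $\kappa=\beta_0$. It gives $1\ge Q_{xy}^4R_{xy}/\beta_0$, so $R\le\delta^{-4}\beta_0$.

For later use, we derive the second claim from a weaker form of (2):
$$\frac1{1-Q_{xy}(\beta)}\ge\frac2{R_{xy}}\int_{\beta_0}^\beta q(s)^4\Big(1-\frac{\beta_0}{2s}\Big)^4{\rm d}s. \tag{6}$$
By monotonicity, the integrand is at least $(\delta/2)^4$. Thus $1-q(s)\le CR/s\le C\beta_0/s$ for $s\ge2\beta_0$. On this range the integrand is therefore at least $1-C\beta_0/s$. The integral is then at least $\beta-C\beta_0\log(\beta/\beta_0)$ for $\beta\ge2\beta_0$, which proves the claim. ∎

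### 4.3 Proof of Theorem 2.1

By Lemma 2.1, $z^{(0)}_i=z_ie^{{\rm i}\theta_i}$ with $\theta\sim\mu_\beta$, independently of the noise in $Y^{(2)}$. By rotation invariance of that noise, $r_e$ is $-\sin\theta_e$ plus independent Gaussian noise of variance $\sigma^2/(2(1-\lambda)A_e)$.

Least squares is linear, so we can write $\hat z_i\bar z_i=w_ie^{{\rm i}N_i}$. Here $w\in\mathbb T^n$ is a function of $\theta$, and
$$N\sim\mathcal N\Big(0,\frac{\sigma^2}{2(1-\lambda)}L^+\Big)$$
is independent of $\theta$. Fix $x,y$ and let $h=L^+(e_x-e_y)$. Then
$$w_x\bar w_y=e^{{\rm i}(\theta_{xy}-S)},\qquad S=\sum_eA_eh_e\sin\theta_e .$$

*Analysis of $w$.* Integration by parts under $\mu_\beta$ gives $\beta\,\mathbb E[FS]=\mathbb E\,\partial_hF$ for every smooth $F$. Taking $F=\sin\theta_{xy}$ and $F=S$, we obtain
$$\mathbb E[S\sin\theta_{xy}]=\frac{Q_{xy}R_{xy}}\beta,\qquad \mathbb ES^2\le\frac{R_{xy}}\beta .$$
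Write $\Delta=1-Q_{xy}(\beta)$ and $\eta=\frac{\beta_*}\beta\log\frac\beta{\beta_*}$. Note that $\beta_*/\beta=2\varepsilon^{2/3}$ is small. Therefore
$$\mathbb E\big[(1-\cos\theta_{xy})^2+(\sin\theta_{xy}-S)^2\big]\le2\Delta-\frac{R_{xy}}\beta+\frac{2\Delta R_{xy}}\beta\le C\eta\frac{R_{xy}}\beta .$$
The last step uses Lemma 2.3, which cancels the leading terms, and $R\le16\beta_*$.

For $|t|\le\pi$, we have $|t-\sin t|\le3(1-\cos t)$. Representing $\theta_{xy}$ in $[-\pi,\pi]$, we conclude that
$$\mathbb E|w_x-w_y|^2\le\mathbb E(\theta_{xy}-S)^2\le C\eta\frac{R_{xy}}\beta\le C\varepsilon^{1/3}\log(1/\varepsilon)\,\sigma^2R_{xy}. \tag{7}$$

*Adding the Gaussian part.* For $v\in\mathbb T$ and a centered real Gaussian $Z$,
$$\mathbb E|ve^{{\rm i}Z}-1|^2=2-2e^{-\operatorname{Var}(Z)/2}\operatorname{Re}v\le\operatorname{Var}(Z)+|v-1|^2. \tag{8}$$
Condition on $\theta$ and apply (8) with $v=w_x\bar w_y$ and $Z=N_{xy}$. The pairwise risk is then at most
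$$\frac{\sigma^2R_{xy}}{2(1-\lambda)}+\mathbb E|w_x-w_y|^2 .$$

For the loss $\ell$, choose $a\in\mathbb T$ minimizing $\sum_i|w_i-a|^2$, and apply (8) with $v=w_i\bar a$ and $Z=N_i$. By Lemma 4.1,
$$\mathbb E\,\ell(\hat z,z)\le\frac{\sigma^2\operatorname{Tr}(L^+)}{2(1-\lambda)n}+\frac1{n^2}\sum_{x,y}\mathbb E|w_x-w_y|^2 .$$
Both claims now follow from (7) and $\lambda=\varepsilon^{1/3}$. ∎

### 4.4 Proof of Theorem 2.2

*Part 1.* The lower bound is contained in Lemma 2.3. For the upper bound, let $\Phi\in\mathbb C^n$ satisfy $\Phi_y=1$ and have density proportional to $\exp(-\frac b2\sum_eA_e|\Phi_i-\Phi_j|^2)$. The real and imaginary parts of $\Phi_v-1$ are centered Gaussians with variance at most $R/b$. For $b=CR\log n$, we thus have $\max_v|\Phi_v-1|\le1/4$ with probability at least $0.99$.

Given the moduli, the phases form an XY model with couplings $bA_e|\Phi_i||\Phi_j|$. By monotonicity,
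$$Q_{xy}(4b)\ge\mathbb E\big[\cos(\arg\Phi_x)\,\mathbb I\{\max_v|\Phi_v|\le2\}\big]\ge1/2 .$$

*Part 2.* For $t\in\mathbb Z^E$, write $\partial t=\sum_{e=(i,j)}t_e(e_i-e_j)$. The Fourier coefficients of $\exp(\frac\beta2\sum_e\cos\theta_e)$ are
$$g(k)=\sum_{t:\partial t=k}\prod_eI_{t_e}(\beta/2).$$
Let $P$ be the probability mass function proportional to $g^2$. By Parseval's identity,
$$Q_{xy}(\beta)=\sum_k\sqrt{P(k)P(k+e_x-e_y)}. \tag{9}$$

The function $P$ is the law of $\partial t$ when $t,t'$ are drawn independently with weights $\prod_eI_{t_e}(\beta/2)$ and conditioned on $\partial t=\partial t'$. Given $m=t-t'$, the $t_e$ are independent, with laws
$$\rho_e(j)\propto I_j(\beta/2)\,I_{j-m_e}(\beta/2).$$
The right side of (9) is concave in $P$. It therefore suffices to bound it from below for these independent variables.

By (5), $\rho_e(j\pm1)^2/\rho_e(j)\le(1+r)\rho_e(j\pm2)$, where $r=\gamma(\beta/2)^{-4}-1$. Thus each ratio $\rho_e(t_e\pm1)/\rho_e(t_e)$ has mean one and variance at most $r$. Since $R^\circ\ge1$, we can choose $\beta=CR^\circ$ so that $rR^\circ\le1/8$.

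Take an ordering attaining $R^\circ$, with first vertex $o$. For a connected subgraph $H\ni o$, let $P_H$ be the law of the divergence $k$ of $(t_e)_{e\in H}$. Define
$$F_v=\frac{P_H(k-e_v+e_o)}{P_H(k)},\qquad \Sigma_{vw}=\operatorname{Cov}(F_v,F_w),$$
and note that $\mathbb EF_v=1$. Let $\Gamma$ be the Green matrix of $H$ grounded at $o$. We claim that
$$\Sigma\preceq2r\Gamma \tag{10}$$
throughout the following construction. Add the vertices in order, and insert the edges from each new vertex $v$ to earlier vertices $w$ one at a time.

The claim is trivial for $H=\{o\}$. Suppose it holds just before the edge $e=(v,w)$ is inserted. Rayleigh monotonicity gives $\mathbb EF_w^2\le1+2rR^\circ\le2$. Let $X=\rho_e(t_e-1)/\rho_e(t_e)$. Then $F_w(X-1)$ is uncorrelated with the old variables and has variance at most $2r$. There are two cases.

- If $e$ is the first edge at $v$, the old ratios are unchanged and $F_v=F_w+F_w(X-1)$. The matrix $\Gamma$ changes in the same way, with an uncorrelated increment of variance one. So (10) persists.

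- Otherwise, the new divergence is $k'=k+t_e(e_v-e_w)$. Convolution gives $F'_u=\mathbb E(F_u\mid k')$ for every $u$, and also $F'_v=\mathbb E(F_wX\mid k')$. We may therefore add any multiple of $F_wX-F_v$ to $\sum_ua_uF_u$ before conditioning on $k'$. With $d=e_w-e_v$, this gives
$$a^{\rm T}\Sigma'a\le\min_s\big\{(a+sd)^{\rm T}\Sigma(a+sd)+2rs^2\big\}\le2r\min_s\big\{(a+sd)^{\rm T}\Gamma(a+sd)+s^2\big\}=2r\,a^{\rm T}\Gamma'a .$$
The equality is Thomson's principle.

This proves (10) for $H=G$. Since $|\sqrt F-1|\le|F-1|$, the sum in (9) for $P_G$ is
$$\mathbb E\sqrt{F_xF_y}=1-\tfrac12\mathbb E\big(\sqrt{F_x}-\sqrt{F_y}\big)^2\ge1-\Sigma_{xx}-\Sigma_{yy}\ge1-4rR^\circ\ge\tfrac12 .$$

*Part 3.* The lower bound follows from Part 1, since $R_{xy}\ge1/\deg(x)$. For the upper bound, set $\beta=b/(np)$ and $\eta=(\log b)/b$, where $b$ is a large constant. Nonnegativity of relative entropy shows that a density proportional to $e^{-U}$ satisfies
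$$\mathbb EU\le-\log\int e^{-U}, \tag{11}$$
where the integral is against the Haar probability measure.

Fix $x\ne y$, and let $G'$ be the graph with both vertices removed. By [9, Lemma 4.1], with probability $1-O(n^{-3})$ all degrees lie in $[np/2,2np]$ and the Laplacian of $G'$ has spectral gap at least $np/2$.

Apply (11) on $G'$ with $U=\beta\sum_e(1-\cos\theta_e)$, restricting the integral to $\max_i|\theta_i|\le b^{-1/2}$. This gives $\mathbb EU\le Cn\log b$. Let $u_{\rm av}$ be the average spin and $d_v=\mathbb E|u_v-u_{\rm av}|^2\le4$. The spectral gap then gives $\sum_vd_v\le C\eta n$.

The neighborhoods of $x$ and $y$ are independent of $G'$. By Bernstein's inequality, $d_v$ has average at most $C\eta$ over each of them, with probability $1-O(n^{-3})$. Hence $\mathbb E|u_v-u_w|^2$ has average at most $C\eta$ when $v$ and $w$ each range over either neighborhood. By monotonicity, this remains true after restoring $x$, $y$ and their edges to $G'$.

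Now condition on all spins except $u_x$. Apply (11) with $U=\frac\beta2\sum_{v\sim x}|u_x-u_v|^2$, restricting $\theta_x$ to within $b^{-1/2}$ of $\theta_w$ for a neighbor $w$. Averaging over $w$ and the other spins gives $\mathbb EU\le Cb\eta$. So $\mathbb E|u_x-u_v|^2$ has average at most $C\eta$ over $v\sim x$, and likewise for $y$. The triangle inequality gives $\mathbb E|u_x-u_y|^2\le C\eta\le1$, that is, $Q_{xy}\ge1/2$. A union bound over pairs completes the proof. ∎

### 4.5 Proofs of Theorem 2.3 and Theorem 2.4

*Proof of Theorem 2.3.* Constants here may depend on $\delta$. Let $\nu_\beta$ be the Villain model, with density proportional to $\prod_e\mathsf p_{1/(\beta A_e)}(\theta_e)$. Let $V_{xy}(\beta)=\mathbb E_{\nu_\beta}\cos\theta_{xy}$, and set $\beta_0=2/\sigma_0^2\ge2$.

*Recovery implies order.* At noise level $\sigma_0$, the posterior mean $f$ of $z_x\bar z_y$ satisfies $\mathbb E|f|^2\ge\delta^2$. Lemma 3.1 gives $R\le\delta^{-4}\beta_0$. With Theorem 3.1, this proves the lower bound.

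Let $\theta'$ be the angular error of a posterior sample, so that $\mathbb E|f|^2=\mathbb E\cos\theta'_{xy}$. Given the noise $\zeta$, the density of $\theta'$ is proportional to $\prod_e\mathsf p_{1/(\beta_0A_e)}(\theta'_e-\zeta_e)$. We compare it with an independent $\theta\sim\nu_{\beta_0}$, following [15].

Completing squares shows that $\mathsf p_t(a+b)\mathsf p_t(a-b)$ is a positive multiple of
$$k_0(a)k_0(b)+k_1(a)k_1(b),\qquad k_\omega(a)=\sum_{j\equiv\omega\ (\mathrm{mod}\ 2)}e^{-(a+\pi j)^2/t}.$$
Substitute $\theta'=a+b$ and $\theta=a-b$, and use this identity at $(a_e-\zeta_e/2,\,b_e-\zeta_e/2)$. The joint density becomes a positive semidefinite kernel in $(a,b)$. Hence
$$\mathbb E(\cos\theta_{xy}-\cos\theta'_{xy})=2\,\mathbb E\sin a_{xy}\sin b_{xy}\ge0,$$
and so $V_{xy}(\beta_0)\ge\delta^2$.

*Order implies the sharp bound.* Replace each edge by a path of $N$ edges of weight $NA_e$. This preserves resistances between the original vertices. Consider the XY model at inverse temperature $s$ on the new graph.

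Integrating out a path gives an edge weight with Fourier coefficients $(I_k/I_0)(NsA_e)^N$. These converge to $e^{-k^2/(2sA_e)}$. Shifting the contour of the Fourier integral by $1/N$ bounds them by $e^{sA_e-|k|}$. The edge weights therefore converge uniformly, and the marginal on the original vertices converges to $\nu_s$.

Let $v$ lie on a path with endpoint $i$. Then
$$Q_{yv}\ge Q_{yi}Q_{iv}\ge Q_{yi}\,\gamma(Ns)^N .$$
For the first inequality, fix $\theta_i=0$ and expand $\cos\theta_{yv}$. Lemma 2.2 bounds the product of cosines. The product of sines has nonnegative mean, because the signs of the sines form an Ising ferromagnet given the cosines. The second inequality is monotonicity.

Now apply (2) with $\min_vQ_{yv}$ and let $N\to\infty$. Since $\gamma(Ns)^N\to e^{-1/(2s)}\ge1-\beta_0/(2s)$, we obtain (6) for the Villain model. Monotonicity in $s$ also passes to the limit. The proof of Lemma 2.3 then gives, for $\beta\ge C\beta_0$,
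$$\Delta:=1-V_{xy}(\beta)\le(1+C\eta)\frac{R_{xy}}{2\beta},\qquad \eta=\frac{\beta_0}\beta\log\frac\beta{\beta_0}. \tag{12}$$

*The sharp bound implies efficiency.* Put $\kappa=2/\sigma^2$, $\lambda=\varepsilon^{1/3}$ and $\beta=\lambda(1-\lambda)\kappa$. Let $z=e^{{\rm i}\phi}$ be uniform. Independently, draw angles $\theta$ and lifts $t_e\in\theta_e+2\pi\mathbb Z$ with joint weight $\exp(-\frac\beta2\sum_eA_et_e^2)$, so that $\theta\sim\nu_\beta$. Define $\phi'=\phi+\theta$ and $\tilde y_e=\arg Y_e+\lambda t_e$ modulo $2\pi$.

Let $a=\zeta_e+\lambda t_e$ and $b=\zeta_e-(1-\lambda)t_e$. For fixed $(\phi,\phi',\tilde y)$, these variables range freely over the lifts of $\tilde y_e-\phi_e$ and $\tilde y_e-\phi'_e$. Moreover,
$$\kappa\zeta_e^2+\beta t_e^2=(1-\lambda)\kappa a^2+\lambda\kappa b^2 .$$
The density of $(\phi,\phi',\tilde y)$ is therefore proportional to
$$\prod_e\mathsf p_{1/((1-\lambda)\kappa A_e)}(\tilde y_e-\phi_e)\ \mathsf p_{1/(\lambda\kappa A_e)}(\tilde y_e-\phi'_e).$$
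In particular, $\phi$ and $\phi'$ are independent given $\tilde y$.

Let $M$ and $M'$ be the Bayes risks for $e^{{\rm i}\phi_{xy}}$ and $e^{{\rm i}\phi'_{xy}}$ given $\tilde y$. Conditional independence and Cauchy–Schwarz give
$$(1-M)(1-M')\ge V_{xy}(\beta)^2\ge1-2\Delta .$$
Thus $M,M'\le2\Delta$, and $M\le2\Delta-M'+4\Delta^2$. Lemma 3.1, applied to $\phi'$, gives $M'\ge R_{xy}/(\lambda\kappa+2R_{xy})$.

Combine these bounds with (12), $R\le C\beta_0$ and $\frac1\beta=\frac1{\lambda\kappa}+\frac1{(1-\lambda)\kappa}$. We obtain
$$M\le\frac{R_{xy}}{(1-\lambda)\kappa}+C\eta\frac{R_{xy}}\beta\le(1+C\varepsilon^{1/4})\frac{\sigma^2R_{xy}}2 .$$
The vector $\tilde y$ is a function of $Y$ and independent randomness, so the posterior mean given $Y$ has Bayes risk at most $M$. By equivariance, its risk does not depend on $z$. This proves the upper bound. ∎

*Proof of Theorem 2.4.* Run Step 1 on the full data, with $\beta=1/(2\sigma^2)$ and $u\in\{-1,1\}^n$ drawn from the Ising model with couplings $\beta A_e$. The factorization in Lemma 2.1 is unchanged, and it gives
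$$\mathbb E\big[\mathbb E(z_xz_y\mid Y)^2\big]\ge\mathbb E\big[\mathbb E(z_xz_y\mid\tilde Y)^2\big]=\mathbb E\,u_xu_y .$$
The right side is a connection probability in the random-cluster model. That model dominates independent percolation with parameters $\tanh(\beta A_e)\ge1-e^{-\beta A_e}$ [13]. This proves the lower bound.

The theorem of [1] bounds $\mathbb E[\mathbb E(z_xz_y\mid Y)^2]$ by the connection probability in independent percolation with parameters $p_e=\mathbb E[\mathbb E(z_iz_j\mid Y_e)^2]$. With $s=2A_e/\sigma^2$ and $Z\sim\mathcal N(0,1)$, Jensen's inequality gives
$$1-p_e=e^{-s/2}\,\mathbb E\operatorname{sech}(\sqrt sZ)\ge\frac{e^{-s/2}}{\mathbb E\cosh(\sqrt sZ)}=e^{-s}.$$
This proves the upper bound. ∎
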